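\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{claim}[thm]{Claim}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{ques}[thm]{Question}
\newcommand{\R}{\mathbb{R}}
\newcommand{\RP}{\mathbb{RP}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\ac}[1]{\langle #1\rangle}
\DeclareMathOperator{\dev}{dev}
\DeclareMathOperator{\cl}{cl}

\begin{document}

\title{The fundamental theorem of affine geometry on manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Shulkin and van Limbeek proved that a line-preserving bijection of the standard torus is affine. They asked whether this holds on all affine manifolds, and on all closed nonpositively curved manifolds. We settle both questions. In dimension at least two, a line-preserving bijection between affine manifolds is always a projective diffeomorphism, and it is affine in the complete case. Between complete hyperbolic manifolds it is an isometry. In contrast, every closed hyperbolic $3$-manifold has real-analytic metrics of negative curvature that admit discontinuous geodesic-preserving bijections.
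\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Main results}
Call a map \emph{line-preserving} if it carries every line onto a line, as a set. No continuity is assumed. On a Riemannian manifold, a line will mean the image of a maximal geodesic. The Fundamental Theorem of Affine Geometry says that line-preserving bijections of $\R^n$, $n\geq2$, are affine. Those of hyperbolic space are isometries \cite{Jef}.

Shulkin and van Limbeek \cite{SvL} proved that line-preserving bijections of $\R^n/\mathbb{Z}^n$, $n\geq 2$, are affine as well. They raised two questions about manifolds of dimension at least two.

\begin{ques}[{\cite[Question 1.1]{SvL}}]\label{q:aff}
Must a line-preserving bijection of an affine manifold be affine?
\end{ques}

\begin{ques}[{\cite[Question 1.7]{SvL}}]\label{q:npc}
Must a line-preserving bijection of a closed nonpositively curved manifold be smooth and preserve the Levi-Civita connection?
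\end{ques}

Several cases have been treated since. Liu--Yang \cite{LY} and Yang \cite{Yang} showed that a bijection between compact hyperbolic surfaces with nonempty geodesic boundary is an isometry if both it and its inverse preserve geodesics. Roy Chowdhury \cite{Roy} dealt with strictly convex domains and conjectured the same rigidity for closed convex projective surfaces. Dickmann--Lideros--Narayanan \cite{DLN} dealt with the flat cylinder and the Thurston model geometries, and they record the case of closed hyperbolic surfaces as open.

Affine and hyperbolic manifolds are both \emph{projective manifolds}: they have charts in $\RP^n$ with locally projective transition maps. A \emph{line} in such a manifold is the image of a maximal immersed curve that is straight in charts. A \emph{projective immersion} is a map that is locally induced, in charts, by an injective linear map $\R^{n+1}\to\R^{m+1}$. We need one condition on the target:
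\begin{equation}\tag{$*$}\label{star}
\text{two distinct points lie on at most countably many common lines.}
\end{equation}
It holds for every affine manifold and for every quotient of a convex domain.

\begin{thm}\label{thm:main}
Let $M$ and $N$ be projective manifolds, where $\dim M\geq2$ and $N$ satisfies \eqref{star}. Then every line-preserving injection $f:M\to N$ is a projective immersion. In particular, every line-preserving bijection is an isomorphism of projective manifolds.
\end{thm}

There is no assumption of compactness or completeness, and none on $f^{-1}$.

\begin{cor}\label{cor:main}
Let $f:M\to N$ be a line-preserving bijection, with $\dim M\geq2$.
\begin{enumerate}[(i)]
\item If $M$ and $N$ are affine manifolds, then $f$ is a projective diffeomorphism. It is affine if $M$ is complete, or if $M$ is closed and both manifolds have parallel volume densities.
\item If $M$ and $N$ are quotients of properly convex domains, then $f$ is an isometry of the Hilbert metrics. In particular, if they are complete hyperbolic manifolds, then $f$ is an isometry.
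\end{enumerate}
\end{cor}

Part (i) extends the theorem of \cite{SvL} from the torus to all complete affine manifolds. Part (ii) covers closed hyperbolic surfaces and proves the conjecture of \cite{Roy}.

\begin{rmk}
One cannot replace ``projective'' by ``affine'' in general, even on a torus. Divide $(0,\infty)^n$ by the diagonal matrices whose diagonal entries are integer powers of $2$. The projective involution $x\mapsto(1/x_1,x_2/x_1,\dots,x_n/x_1)$ descends to this closed affine manifold, and it is not affine. So Question \ref{q:aff} has a negative answer as posed, and Corollary \ref{cor:main}(i) is its correct form. Nor can \eqref{star} be omitted from Theorem \ref{thm:main}, since exchanging one pair of antipodal points of a sphere preserves all great circles \cite{Jef}.
\end{rmk}

By Corollary \ref{cor:main}, the answer to Question \ref{q:npc} is positive in constant curvature. Our second result shows that in general it is negative. Let $\mathfrak c$ be the cardinality of $\R$.

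\begin{thm}\label{thm:wild}
Let $M$ and $M'$ be closed hyperbolic $3$-manifolds. There are real-analytic metrics $g$ on $M$ and $g'$ on $M'$, negatively curved and arbitrarily $C^\infty$-close to the hyperbolic metrics, for which there exist $2^{\mathfrak c}$ line-preserving bijections $(M,g)\to(M',g')$ with line-preserving inverse. If $M=M'$, one can take $g=g'$.
\end{thm}

Only $\mathfrak c$ maps $M\to M'$ are continuous, so most of these bijections are discontinuous. Moreover, the incidence relation between points and geodesics does not determine the fundamental group of a closed negatively curved manifold.

\begin{rmk}
The proof of Theorem \ref{thm:wild} uses the axiom of choice, and Section \ref{sec:realize} is specific to dimension three. We do not decide whether there are similar examples in other dimensions.
\end{rmk}

\subsection{Outline of the proofs}
In Theorem \ref{thm:main} the map $f$ cannot be lifted to universal covers. However, the holonomy of $N$ is defined over a countable field, so algebraic dependence between points of $N$ makes sense. In Section \ref{sec:alg} we show that the dependences forced by von Staudt's constructions of sum and product already determine a real parameter up to algebraic ambiguity. The idea of recovering a field from algebraic dependence is due to Evans--Hrushovski \cite{EH}; see also \cite{Gis}. We prove the variant we need directly, using differentials. In Section \ref{sec:proj} we deduce that $f(p)$ is algebraic over $p$, and a Baire category argument completes the proof.

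For Theorem \ref{thm:wild} we count parameters. In dimension three a point has three, a geodesic has four, and an incidence removes two. In Section \ref{sec:generic} we show that for a generic metric no configuration has more freedom than this count predicts. The argument is of the same kind as the bumpy metric theorem \cite{Ano}. In Section \ref{sec:realize} we use the geodesic flow to show that the configurations allowed by the count do occur. In Section \ref{sec:end} we prove that these facts determine the incidence structure. That step adapts Hrushovski's predimension method \cite{Hru}, which Baldwin \cite{Bal} used to construct abstract projective planes.

\subsection{Notation}
Manifolds are connected, second countable and without boundary. ``Countable'' includes finite. In Sections \ref{sec:alg} and \ref{sec:proj}, $k$ is a countable subfield of $\R$, and $\ac S$ is the field of real numbers algebraic over $k(S)$. To \emph{enlarge} $k$ is to adjoin countably many real numbers.

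\section{Algebraic dependence and the real field}\label{sec:alg}

This section is devoted to the following statement.

\begin{prop}\label{prop:alg}
Let $t\mapsto u_t$ be a countable-to-one map $(0,\infty)\to\R$. Suppose that for all $s,t>0$, the six pairs taken from the list $u_s,u_t,u_{s+t},u_{s/t}$ give the same field $\ac{\cdot,\cdot}$. Then, after enlarging $k$, we have $u_t\in\ac t$ for all $t>0$.
\end{prop}

Let $\Omega=\Omega_{\R/k}$ be the real vector space of K\"ahler differentials. In characteristic zero, $dx$ lies in the span of $\{dy\mid y\in S\}$ if and only if $x\in\ac S$. Put $L(t)=\R\,du_t$. The hypotheses give:
\begin{enumerate}[(a)]
\item a finite-dimensional subspace of $\Omega$ contains $L(t)$ for only countably many $t$;
\item any two of $L(s),L(t),L(s+t)$ have the same sum, and so do any two of $L(s),L(t),L(st)$.
\end{enumerate}
Call $t_1,\dots,t_j$ \emph{independent} if the $du_{t_i}$ are linearly independent. All choices of auxiliary numbers below are possible by (a).

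\begin{claim}
There is an additive map $\alpha:(0,\infty)\to\Omega$ with $L(t)=\R\alpha(t)$ for all $t$.
\end{claim}

\begin{proof}
If $s,t$ are independent, then by (b), $L(s+t)$ is the graph of an isomorphism $\tau_{s,t}:L(s)\to L(t)$. Let $r,s,t$ be independent. Then $L(r+s+t)$ is spanned by a nonzero vector $a+b+c$, with $a\in L(r)$, $b\in L(s)$ and $c\in L(t)$. This vector lies in $L(r+s)+L(t)$, so $a+b\in L(r+s)$, and likewise for the other two pairs. Hence $a,b,c\neq0$, and
\begin{equation}\label{eq:tau}
\tau_{s,t}\tau_{r,s}=\tau_{r,t},\qquad \tau_{t,r+s}=\tau_{t,r}+\tau_{t,s}.
\end{equation}

Now fix $r$ and $0\neq a\in L(r)$. If $L(t)=0$, set $\alpha(t)=0$. Otherwise set $\alpha(t)=\tau_{z,t}\tau_{r,z}a$, where $L(z)\not\subseteq L(r)+L(t)$. Given two choices $z,z'$, take $w$ with $L(w)\not\subseteq L(r)+L(t)+L(z)+L(z')$. By \eqref{eq:tau}, both choices give $\tau_{w,t}\tau_{r,w}a$, so $\alpha$ is well defined.

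The second identity in \eqref{eq:tau} gives $\alpha(s+t)=\alpha(s)+\alpha(t)$ for independent $s,t$. Suppose next that $L(s)=0\neq L(t)$, and take $z$ independent of $t$. Then $L(s+t)=L(t)$ and $L(s+t+z)=L(t+z)$. So $\alpha(s+t)+\alpha(z)$ is proportional to $\alpha(t)+\alpha(z)$, which forces $\alpha(s+t)=\alpha(t)$. Thus additivity holds whenever $L(t)\not\subseteq L(s)$.

For arbitrary $s,t$, take $z$ with $L(z)\not\subseteq L(s)+L(t)$. By (b), the cases already proved justify each step of
\[
\alpha(s+t)+\alpha(z)=\alpha(s+t+z)=\alpha(s)+\alpha(t+z)=\alpha(s)+\alpha(t)+\alpha(z).\qedhere
\]
\end{proof}

\begin{claim}\label{claim:leibniz}
If $s,t$ are independent, then $\alpha(st)=t\alpha(s)+s\alpha(t)$.
\end{claim}

\begin{proof}
Fix any $s>0$ and work modulo $L(s)$. By (b), $\alpha(st)$ is a multiple of $\alpha(t)$ for each $t$. If $\alpha(t)$ and $\alpha(t')$ are linearly independent in the quotient, evaluating at $t+t'$ shows that the two multipliers agree. By (a), any two nonzero values can be compared with a third in this way. So there is $\psi(s)\in\R$ with
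\[
\alpha(st)\equiv\psi(s)\alpha(t)\pmod{L(s)}\qquad\text{for all }t>0.
\]
Given $s$ and $s'$, choose $t$ with $\alpha(t)\notin L(s)+L(s')$. Computing $\alpha((s+s')t)$ and $\alpha(ss't)$ modulo $L(s)+L(s')$ shows that $\psi$ is additive and multiplicative. Also $\psi(1)=1$ and $\psi(s)=\psi(\sqrt s)^2\geq0$. Thus $\psi$ is nondecreasing and fixes the positive rationals, so $\psi(s)=s$.

For independent $s,t$, this determines the $L(t)$-component of $\alpha(st)\in L(s)\oplus L(t)$. The other component follows by symmetry.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:alg}]
Let $s,t$ be independent. Differentiating minimal polynomials gives
\[
du_{s+t}=a_1\,du_s+a_2\,du_t,\qquad du_{st}=b_1\,du_s+b_2\,du_t,
\]
with nonzero $a_i,b_i\in\ac{u_s,u_t}$. Write $du_s=c_1\alpha(s)$ and $du_t=c_2\alpha(t)$. Additivity gives $a_1c_1=a_2c_2$, and Claim \ref{claim:leibniz} gives $b_1c_1/t=b_2c_2/s$. Hence
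\[
\frac ts=\frac{a_2b_1}{a_1b_2}\in\ac{u_s,u_t}.
\]
Fix $s$ with $L(s)\neq0$. For all but countably many $t$, the pair $s,t$ is independent and $t\notin\ac{s,u_s}$. For these $t$, the relation $t\in\ac{s,u_s,u_t}$ implies $u_t\in\ac{s,u_s,t}$. Now adjoin $s$, $u_s$ and the remaining $u_t$ to $k$.
\end{proof}

\section{The projective case}\label{sec:proj}

Here we prove Theorem \ref{thm:main} and Corollary \ref{cor:main}. Let $f:M\to N$ be as in the theorem, and put $n=\dim M$ and $m=\dim N$.

We use charts whose images are convex open subsets of Euclidean space. A \emph{chord} is a nonempty intersection of such a chart with a straight line. Every chord lies in a unique line, and every line meets a chart in countably many chords. Fix a chart $U\subseteq M$. For a chord $\ell$ of $U$, let $f_*\ell$ be the image under $f$ of the line containing $\ell$. Since $f$ is injective, the map $\ell\mapsto f_*\ell$ is countable-to-one. Together with \eqref{star}, this gives:

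\begin{lem}\label{lem:unique}
Let $x\in U$ and $y\in N$. If $y\in f_*\ell$ for uncountably many chords $\ell$ through $x$, then $f(x)=y$.\qed
\end{lem}

Fix a countable atlas of $N$. Its transition maps are locally given by countably many matrices, and we let $k$ contain their entries. The field $k(y)$ generated by the coordinates of a point $y\in N$ is then independent of the chart. Likewise, the projective lines spanned by the chords of a line $\lambda\subseteq N$ all have the same field of definition $k(\lambda)$ over $k$. We may therefore put points and lines of $N$, as well as points of $U$, inside the brackets $\ac{\,\cdot\,}$. Only countably many points of $N$ are defined over a given countable field.

\begin{lem}\label{lem:join}
In $N$, a point on two distinct lines $\lambda,\lambda'$ is defined over $k(\lambda,\lambda')$, and a line through two distinct points $y,y'$ is defined over $k(y,y')$.
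\end{lem}

\begin{proof}
The first assertion is linear algebra in a chart. For the second, continue a chart along an arc of the line from $y$ to $y'$. This sends $y$ and $y'$ to points of $\RP^m$ defined over $k(y,y')$, and it suffices to show that these points differ. If they were equal, every line leaving $y$ in a nearby direction would follow the arc and also arrive at $y'$. This contradicts \eqref{star}.
\end{proof}

Fix a closed $n$-simplex $\Delta\subseteq U$.

\begin{claim}\label{claim:algebraic}
After enlarging $k$, we have $\ac{f(p)}\subseteq\ac p$ for all $p\in\Delta$.
\end{claim}

\begin{proof}
Given distinct $z,z'\in U$, we can enlarge $k$ so that
\begin{equation}\label{eq:two}
\ac{f(p)}=\ac{f_*(zp),f_*(z'p)}\quad\text{for all $p\in U$ not collinear with $z,z'$.}
\end{equation}
Indeed, once $f(z)$ and $f(z')$ are defined over $k$, Lemma \ref{lem:join} gives \eqref{eq:two} unless the two lines coincide. In that case they pass through both $f(z)$ and $f(z')$. By \eqref{star} this happens for only countably many $p$, and we adjoin the coordinates of those $f(p)$.

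We first treat an edge $z_0z_1$ of $\Delta$. Let $z_2$ be a third vertex, and let $z_3\in U\setminus\Delta$ lie on the chord $z_1z_2$. By rescaling barycentric coordinates, we get homogeneous coordinates $[X:Y:Z]$ on the plane of these points with
\[
z_0=[0:0:1],\quad z_1=[1:0:0],\quad z_2=[0:1:0],\quad z_3=[1:-1:0],
\]
in which $(s,t):=[s:t:1]$ lies in $\Delta$ for all $s,t\geq0$. Let $V_t,H_t,D_t,R_t$ be the images under $f_*$ of the chords
\[
X=tZ,\qquad Y=tZ,\qquad X+Y=tZ,\qquad X=tY.
\]
These chords pass through $z_2,z_1,z_3,z_0$ respectively. Enlarge $k$ so that \eqref{eq:two} holds for all pairs of the $z_i$, and so that $H_0,H_1,R_1$ and the change of coordinates are defined over $k$. Applying \eqref{eq:two} at $(t,0)$, $(t,t)$ and $(t,1)$ gives
\[
\ac{f(t,0)}=\ac{V_t}=\ac{D_t}=\ac{H_t}=\ac{R_t}\qquad(t>0).
\]
Since $f(t,0)$ lies on $H_0$, we have $k(f(t,0))=k(u_t)$ for a single real number $u_t$. The map $t\mapsto u_t$ is countable-to-one because $f$ is injective. By \eqref{eq:two}, any two of $V_s,H_t,D_{s+t},R_{s/t}$ give the field $\ac{f(s,t)}$. Proposition \ref{prop:alg} now proves the claim on the open edge.

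Enlarge $k$ to handle all edges, to contain the coordinates of the vertices and their images, and to give \eqref{eq:two} for all pairs of vertices. We induct on the dimension of the open face containing $p$. If this dimension is at least two, take two vertices $z,z'$ of the face. The rays from $z$ and $z'$ through $p$ leave the face at points $q$ and $q'$, which are defined over $k(p)$. By \eqref{eq:two}, Lemma \ref{lem:join} and induction,
\[
\ac{f(p)}\subseteq\ac{f(q),f(q')}\subseteq\ac{q,q'}\subseteq\ac p.\qedhere
\]
\end{proof}

\begin{claim}\label{claim:analytic}
The map $f$ is real-analytic on some open ball in $\Delta$.
\end{claim}

\begin{proof}
Suppose the coordinates of an interior point $p$ of $\Delta$ are algebraically independent over $k$. Let $W$ be a chart of our atlas containing $f(p)$. Apply the implicit function theorem to the minimal polynomials over $k(p)$ of the coordinates of $f(p)$. We obtain a ball $B\subseteq\Delta$ containing $p$, with rational center and radius, and an analytic map $h:B\to W$ with $h(p)=f(p)$. Its components satisfy equations $P_i(x,h_i(x))=0$, where the $P_i$ are nonzero polynomials over $k$. There are only countably many such triples $(B,W,h)$. By Baire's theorem, for one of them the set $E=\{p\in B\mid f(p)=h(p)\}$ is nonmeager. We show that $f=h$ on this $B$.

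Let $x\in B$. Let $p\in E$ have coordinates algebraically independent over $k(x)$; such points still form a nonmeager set. Put
\[
t_0=p_1-x_1,\qquad v=(p-x)/t_0,\qquad K=\ac{x,v}.
\]
Then $t_0$ is transcendental over $K$. The chord $\ell=xp$ contains two points of $\Delta$ defined over $K$. By Claim \ref{claim:algebraic} and Lemma \ref{lem:join}, $f_*\ell$ is defined over $K$. So $h(p)$ lies on a chord of $W$ that is contained in $f_*\ell$ and is cut out by affine functions $\beta$ with coefficients in $K$.

Each function $t\mapsto\beta(h(x+tv))$ is analytic. It is algebraic over $K(t)$, since the polynomials $P_i(p,\cdot)$ are nonzero. If it were not identically zero, its zeros would be algebraic over $K$; but it vanishes at $t_0$. Hence it vanishes identically, and $h(x)\in f_*\ell$.

As $n\geq2$, a nonmeager set is not covered by countably many chords. Lemma \ref{lem:unique} therefore gives $f(x)=h(x)$.
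\end{proof}

\begin{claim}\label{claim:local}
The map $f$ is a projective immersion on some open ball in $U$.
\end{claim}

\begin{proof}
An injective smooth map is an immersion near any point of maximal rank. So we may shrink $B$ until $f:B\to W$ is an analytic immersion. Each chord of $B$ is mapped into countably many chords of $W$, hence by analyticity into one. The chords through a point of $B$ then show that $f(B)$ lies in an affine $n$-plane. We now use the local fundamental theorem \cite{Shi}: for $n\geq2$, a continuous injection of a convex open subset of $\R^n$ into $\R^n$ that maps segments to segments is the restriction of a projective transformation.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Since $U$ was arbitrary, it suffices to treat a point $x\in U$. Let $\dev:\widetilde N\to\RP^m$ be a developing map. By Claim \ref{claim:local}, there are a ball $B\subseteq U\setminus\{x\}$, a continuous lift $\tilde f:B\to\widetilde N$ and a projective embedding $T:\RP^n\to\RP^m$ with $\dev\circ\tilde f=T$ on $B$. For a chord $\ell$ of $U$ meeting $B$, let $\tilde\ell$ be the line of $\widetilde N$ extending $\tilde f(\ell\cap B)$. It projects onto $f_*\ell$ and develops into the projective line spanned by $T\ell$.

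If $x\in\ell$, then $\tilde\ell$ contains one of the countably many lifts of $f(x)$. So some lift $y$ lies on $\tilde\ell_0$ and $\tilde\ell_1$ for two distinct chords through $x$. It follows that $\dev(y)=Tx$. Near $x$, define $h=\dev^{-1}\circ T$, using the branch with $h(x)=y$.

Cover an arc of $\tilde\ell_0$ from $\tilde f(\ell_0\cap B)$ to $y$ by a finite chain of open sets on which $\dev$ is injective. For every chord $\ell$ close to $\ell_0$, the line $\tilde\ell$ runs through the same chain. It therefore contains $h(x')$ for all $x'\in\ell$ in a fixed neighborhood of $x$. Every $x'$ near $x$ lies on uncountably many such chords. By Lemma \ref{lem:unique}, $f(x')$ is the projection of $h(x')$ to $N$. So $f$ is a projective immersion near $x$.

Finally, a bijective immersion between second countable manifolds is a diffeomorphism.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:main}]
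In both parts $\widetilde N$ develops into $\R^m$, so each of its lines develops injectively. Two points of $\widetilde N$ then lie on at most one line. Since $\pi_1N$ is countable, \eqref{star} holds. Thus $f$ is a projective diffeomorphism, and its lift is given in developed coordinates by one projective transformation $x\mapsto(Ax+b)/a(x)$, with $a$ an affine function.

In (i), if $M$ is complete, then $a$ has no zero on $\R^n$ and so is constant. If there are parallel volume densities, let $J$ be the Jacobian of $f$ with respect to them. The function $J^{-1/(n+1)}$ on $M$ is locally a multiple of $a$, hence locally affine. If $M$ is closed, it attains a maximum and so is constant. In either case $f$ is affine.

In (ii), the lift maps one domain onto the other and preserves cross-ratios. Hyperbolic space is the Hilbert geometry of a ball.
\end{proof}

\section{Negative curvature: Generic metrics}\label{sec:generic}

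From now on $(M,g_0)$ is a closed hyperbolic $3$-manifold. For a metric $g$ on $M$, a \emph{flag} is a one-dimensional subspace of a tangent space. The \emph{incidence graph} $\G$ of $g$ has the points and the lines of $M$ as vertices and the flags as edges. Each flag joins its base point to the line tangent to it. So $\G$ is bipartite, and multiple edges correspond to self-intersections of geodesics. We use the words point, line and flag for abstract bipartite multigraphs too, and morphisms always send points to points and lines to lines.

Give points weight $3$ and lines weight $4$. For disjoint vertex sets $S$ and $C$, with $S$ finite, put
\[
\delta(S/C)=w(S)-2\nu(S/C)\in\mathbb Z\cup\{-\infty\}.
\]
Here $w(S)$ is the total weight of $S$, and $\nu(S/C)$ counts the flags with both endpoints in $S\cup C$ and at least one in $S$.

\begin{dfn}
Let $A$ be a finite set of vertices of $\G$. A \emph{pattern} over $A$ is a finite abstract bipartite multigraph on a set $A\sqcup S$, with $S\neq\emptyset$, in which every flag has an endpoint in $S$. It is \emph{balanced} if $\delta(S/A)=0$ and $\delta(S'/A)\geq0$ for all $S'\subseteq S$. A \emph{realization} is a morphism to $\G$ that is the identity on $A$ and is injective on flags.
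\end{dfn}

Gluing finitely many copies of a balanced pattern along $A$ gives a balanced pattern.

\begin{dfn}
The metric $g$ is \emph{generic} if the following hold.
\begin{enumerate}
\item[(G1)] $\delta(S/\emptyset)\geq0$ for every finite set $S$ of vertices of $\G$.
\item[(G2)] For every balanced pattern, any family of injective realizations with pairwise disjoint images of $S$ is countable.
\item[(G3)] Every balanced pattern has a realization.
\end{enumerate}
\end{dfn}

This section deals with the first two conditions.

\begin{prop}\label{prop:generic}
There are real-analytic metrics arbitrarily $C^\infty$-close to $g_0$ that satisfy \textup{(G1)} and \textup{(G2)}.
\end{prop}

Embed $M$ analytically in a Euclidean space \cite{Mor}. Let $\mathcal B$ be the separable Banach space of absolutely summable families $(a_\mu)$ indexed by multi-indices. We denote an element of $\mathcal B$ by the analytic function $\varphi=\sum a_\mu x^\mu/\mu!$ that it defines on $M$. The map $\mathcal B\to C^r(M)$ is bounded with dense image for every $r$. We consider the metrics $g_\varphi=e^{2\varphi}g_0$.

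A \emph{transversal} is the $4$-manifold of $g_0$-unit vectors based on an analytic open $2$-disc in $M$ and pointing to one side of it. Fix countably many transversals, coming from coordinate discs at rational levels, so that every geodesic of every $g_\varphi$ is tangent to a vector in one of them.

Let $F$ be a finite bipartite multigraph with $I$ flags, and choose one of these transversals $\Sigma_\ell$ for each line $\ell$ of $F$. Introduce unknowns $x_p\in M$, $v_\ell\in\Sigma_\ell$ and $t_e\in\R$, indexed by the points, lines and flags of $F$. Let $c_\ell$ be the $g_\varphi$-geodesic with initial velocity $v_\ell$. Consider the system
\begin{equation}\label{eq:system}
c_\ell(t_e)=x_p\qquad\text{for each flag $e$ with endpoints $p,\ell$.}
\end{equation}
It has $w(F)+I$ scalar unknowns and $3I$ scalar equations. Call a solution \emph{good} if the $c_\ell$ trace distinct lines, the times $t_e$ on each $c_\ell$ are distinct, and these times lie in $[0,T)$ whenever $c_\ell$ is closed with least period $T$. Every injective morphism $F\to\G$ is described by a good solution, for suitable transversals.

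\begin{claim}\label{claim:regular}
For a residual set of $\varphi\in\mathcal B$, the solution set of every system \eqref{eq:system} is a manifold of dimension $w(F)-2I$ near each good solution.
\end{claim}

\begin{proof}
We show that the linearization of \eqref{eq:system} at a good solution is surjective when $\varphi$ is also allowed to vary. Varying $t_e$ moves $c_\ell(t_e)$ tangentially, so it suffices to prescribe the normal displacements of all the $c_\ell(t_e)$. The normal part $Y$ of the variation of $c_\ell$ satisfies
\begin{equation}\label{eq:jacobi}
Y''+R(Y,c_\ell')c_\ell'=|c_\ell'|^2(\nabla\dot\varphi)^\perp,
\end{equation}
and $Y(0),Y'(0)$ can be chosen freely by varying $v_\ell$.

Restrict each $c_\ell$ to the smallest interval containing $0$ and its times $t_e$. Since the solution is good, no flag of $M$ occurs twice along these arcs. They therefore have only finitely many crossings, including self-crossings. Along each arc choose a smooth normal field $Y$ that has the prescribed values at the $t_e$ and is a Jacobi field near the crossings and the endpoints. The left side of \eqref{eq:jacobi} is then supported on disjoint embedded subarcs that meet no other part of any arc. Using tubular neighborhoods, we find one smooth function $\dot\varphi$ solving \eqref{eq:jacobi} along all the arcs. Thus smooth $\dot\varphi$ give surjectivity. The target is finite-dimensional and $\mathcal B$ has dense image in $C^1(M)$, so $\dot\varphi\in\mathcal B$ suffice.

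The pairs consisting of $\varphi$ and a solution at which this linearization is surjective form a second countable Banach manifold. Its projection to $\mathcal B$ is a smooth Fredholm map. By the Sard--Smale theorem \cite{Sma}, the regular values of such a map are residual. At a regular value, the linearization with $\varphi$ fixed is surjective at every good solution. There are only countably many systems, so the claim follows.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:generic}]
Take a small $\varphi$ as in Claim \ref{claim:regular}. Every finite subgraph $F$ of $\G$ gives a good solution, so $w(F)-2I\geq0$. This is (G1).

Suppose (G2) fails for some pattern over $A$. Fix the values of $x_p$ and $v_\ell$ for the vertices of $A$. Each realization in the family gives a good solution with these values, and uncountably many of them use the same transversals. They are distinct points of a real-analytic set. Such a set is a countable union of connected submanifolds \cite{BM}. So some submanifold $Z$ of solutions, of positive dimension, contains infinitely many of them.

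Choose $j>w(A)$ of these, and let $F$ consist of $j$ copies of the pattern glued along $A$. By disjointness, the chosen solutions combine to a good solution for $F$. Near it the solution set has dimension $w(A)+j\,\delta(S/A)=w(A)$. But it contains $Z^j$, whose dimension is at least $j$. This is a contradiction.
\end{proof}

\section{Negative curvature: Balanced patterns are realized}\label{sec:realize}

We turn to the third condition, which needs no perturbation.

\begin{prop}\label{prop:realize}
Every smooth metric sufficiently $C^3$-close to $g_0$ satisfies \textup{(G3)}.
\end{prop}

We use the following standard facts about closed negatively curved manifolds; see \cite{Ball,HI}.
\begin{itemize}
\item The geodesic flow has a dense forward orbit.
\item In the universal cover, the geodesic joining two distinct points, finite or ideal, depends continuously on them.
\item A normal Jacobi field is \emph{stable} if it is bounded in forward time. A stable field is determined by its value at any one time, and this value can be prescribed.
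\item The ray from $x$ to a fixed ideal point is a $C^1$ function of $x$, and the normal parts of its variation fields are stable.
\end{itemize}
Stable fields depend continuously on the geodesic, on their initial value and on the metric. Indeed, they are limits of Jacobi fields vanishing at a time tending to infinity, and the convergence is uniform over metrics near $g_0$.

Let $c:[0,T]\to M$ be a nonconstant geodesic segment, and let $\xi$ be a flag at $c(0)$ other than $\R c'(0)$. Take a stable field $J\neq0$ with $J(0)\in\xi+\R c'(0)$, and define the plane
\[
\Pi(c,\xi)=\R c'(T)+\R J(T).
\]

\begin{lem}\label{lem:skew}
The following holds for all metrics sufficiently $C^3$-close to $g_0$. Given flags $\xi,\xi',\xi''$ at a point $x$ and a flag $\eta$ at a point $y$, there is a geodesic segment $c$ from $x$ to $y$ whose initial flag is none of $\xi,\xi',\xi''$ and for which $\eta\not\subseteq\Pi(c,\xi)$.
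\end{lem}

\begin{proof}
For $g_0$, lift the data to $\mathbb H^3$. Ask of $\gamma\in SO^+(3,1)$ that $\gamma y$ lie on none of the geodesics tangent to $\xi,\xi',\xi''$, and that the geodesics tangent to $\xi$ and $\gamma\eta$ not be coplanar. These conditions define a nonempty Zariski open set. Lattices in $SO^+(3,1)$ are Zariski dense \cite{Bor}, so some deck transformation $\gamma$ satisfies them. Let $c$ join $x$ to $\gamma y$. In $\mathbb H^3$, stable fields are scalar multiples of parallel fields. So $\Pi(c,\xi)$ is tangent to the totally geodesic plane through $\xi$ and $\gamma y$, and does not contain $\gamma\eta$.

For a fixed homotopy class of segments, the conclusion is open in the flags and the metric jointly. The space of quadruples of flags is compact, so the lemma follows.
\end{proof}

Fix a negatively curved metric as in Lemma \ref{lem:skew}, and a balanced pattern on $A\sqcup S$. Let each flag of the pattern carry two tokens, each to be given to one of its endpoints in $S$. Call a flag \emph{heavy} if both tokens go to its point, \emph{light} if both go to its line, and \emph{split} otherwise.

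\begin{claim}\label{claim:tokens}
The tokens can be distributed so that each vertex of $S$ receives exactly its weight and the split flags form a forest.
\end{claim}

\begin{proof}
A set of flags whose endpoints in $S$ form the set $S'$ carries at most $2\nu(S'/A)\leq w(S')$ tokens. By Hall's marriage theorem, the tokens can be distributed with no vertex receiving more than its weight. As $\delta(S/A)=0$, each receives exactly its weight. Take such a distribution with the fewest split flags. If these contained a cycle, possibly of length two, we could orient it and give both tokens of each of its flags to the head of that flag. This would contradict minimality.
\end{proof}

Each line of $S$ receives four tokens. Group the flags that supply them into two \emph{tails}, each consisting of one light flag or of two split flags. Join two points of $S$ by an edge for each tail made of split flags at these points. By Claim \ref{claim:tokens}, this gives a forest on the points of $S$. A point of $S$ receives three tokens. So it is either trivalent in this forest and has no heavy flag, or it is a leaf and has exactly one heavy flag.

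Root each tree at a leaf. In a tail of two split flags, call the flag at the child \emph{outer} and the flag at the parent \emph{inner}. Light flags are also called outer. We will realize each line of $S$ by a very long segment that starts with one tail, passes through its heavy flags, and finishes with the other tail.

\subsection*{The model}
We choose a position $x_p\in M$ for each point $p$ of the pattern, and a flag $\xi_e$ at $x_p$ for each flag $e$ at $p$. Put $x_p=p$ for $p\in A$. Choose the other positions so that all are distinct, with $x_p\in\ell$ if $p$ has a flag to a line $\ell\in A$. Such a flag is heavy, so $p$ has at most one. For each heavy flag $e$ choose $\xi_e$ arbitrarily, except that it must be tangent to the line of $e$ if that line is in $A$.

For each non-root point $p\in S$ we now choose a flag $\lambda_p$ at $x_p$, and a geodesic segment $c_p$ from $x_p$ to the position of its parent, with initial flag different from $\lambda_p$. Write $\Pi_p=\Pi(c_p,\lambda_p)$. We work towards the roots, using Lemma \ref{lem:skew} for each segment.
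\begin{enumerate}[(1)]
\item If $p$ is a non-root leaf with heavy flag $e$, put $\lambda_p=\xi_e$.
\item If $q$ has children $p$ and $p'$, first choose $c_p$. Then choose $c_{p'}$ so that $\Pi_{p'}$ does not contain the terminal flag of $c_p$. The two planes are then distinct, and we put $\lambda_q=\Pi_p\cap\Pi_{p'}$. When we later choose $c_q$, its initial flag must also differ from the terminal flags of $c_p$ and $c_{p'}$.
\item If $q$ is a root with child $p$ and heavy flag $e$, choose $c_p$ so that $\xi_e\not\subseteq\Pi_p$.
\end{enumerate}
The initial and terminal flags of $c_p$ serve as the $\xi_e$ for the outer and inner flags of the corresponding tail. The $\xi_e$ chosen so far are pairwise distinct. We choose those of the light flags so that this remains true. Each tail has a \emph{model ray}, which starts in the direction $\xi_e$ of its outer flag and extends $c_p$ if the tail has two flags.

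Let $P$ be the number of points in $S$. Let $y=(y_p)$ range over a small closed ball around $x=(x_p)$ in $M^P$, the points of $A$ staying fixed. To each heavy or inner flag $e$, at a point $q$, we attach a short geodesic arc $\sigma_e(y)$ near $x_q$. For heavy $e$ it is a fixed arc tangent to $\xi_e$. For inner $e$, with outer flag at $p$, take the ray from $y_p$ asymptotic to the model ray, and let $\sigma_e(y)$ be its piece that corresponds to the end of $c_p$.

Take coordinates $(a,b)\in\R^2\times\R$ centered at $x_q$ in which $\xi_e$ is the $b$-direction. Then $\sigma_e(y)$ is a graph $a=\psi_{e,y}(b)$, and we put
\[
\Phi_e(y)=a(y_q)-\psi_{e,y}(b(y_q))\in\R^2.
\]
So $\Phi_e(y)=0$ means that $y_q\in\sigma_e(y)$. Each heavy flag, and each tail with two flags, gives two tokens to points. Hence $\Phi=(\Phi_e)$ takes values in $\R^{3P}$. It is $C^1$, and $\Phi(x)=0$.

\begin{claim}\label{claim:invertible}
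The derivative of $\Phi$ at $x$ is invertible.
\end{claim}

\begin{proof}
Let $(\dot y_p)$ be in its kernel. Then $\dot y_p\in\xi_e$ if $e$ is a heavy flag at $p$. If $p$ has parent $q$, the components of $\dot y_p$ and $\dot y_q$ normal to $c_p$ are the end values of one stable field. In particular, $\dot y_p\in\lambda_p$ implies $\dot y_q\in\Pi_p$. By (1), (2) and induction, $\dot y_p\in\lambda_p$ for every non-root $p$. By (3), $\dot y_q=0$ at every root $q$.

We now work away from the roots. If $\dot y_q=0$ and $p$ is a child of $q$, then the stable field along $c_p$ vanishes at one time, hence identically. So $\dot y_p$ is tangent to $c_p$. It also lies in $\lambda_p$, and therefore $\dot y_p=0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:realize}]
For each line of $S$, list unit vectors $v_0,\dots,v_{r+1}$ as follows. The vectors $v_0$ and $-v_{r+1}$ are the initial vectors of its two model rays, and $v_1,\dots,v_r$ span the $\xi_e$ of its heavy flags. A dense forward orbit provides geodesic segments $\gamma_j:[0,t_{j,r+1}]\to M$ and times $0=t_{j,0}<\dots<t_{j,r+1}$ such that
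\[
\gamma_j'(t_{j,i})\to v_i,\qquad t_{j,i+1}-t_{j,i}\to\infty\qquad\text{as }j\to\infty.
\]
Let $\gamma_{j,y}$ be the geodesic segment obtained from $\gamma_j$ by moving its endpoints, in the universal cover, to the nearby positions $y_p$ of the two outer flags.

Lift so that $\gamma_j'(t_{j,i})$ converges to a fixed lift of $v_i$. If $i\leq r$, the terminal point of $\gamma_{j,y}$ converges to the forward ideal endpoint of this vector. If $i\geq1$, the initial point converges to its backward ideal endpoint. Both limits are uniform in $y$, since the endpoints were moved a bounded distance. Consequently, for every heavy or inner flag $e$ of our line, $\gamma_{j,y}$ contains an arc $\sigma_{j,e}(y)$ that is continuous in $y$ and converges to $\sigma_e(y)$ in $C^1$, uniformly in $y$. For flags on lines of $A$, put $\sigma_{j,e}=\sigma_e$.

Define $\Phi_j$ in the same way as $\Phi$, using these arcs. The $\Phi_j$ are continuous and converge uniformly to $\Phi$. By Claim \ref{claim:invertible}, $\Phi$ has degree $\pm1$ on every small ball around $x$. So for large $j$ there are zeros $y^j$ of $\Phi_j$ with $y^j\to x$. (If $P=0$, there is nothing to solve.)

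Send each point $p\in S$ to $y^j_p$, and each line of $S$ to the line extending its segment $\gamma_{j,y^j}$. Send a heavy or inner flag $e$ at $p$ to the tangent of $\sigma_{j,e}(y^j)$ at $y_p^j$, and an outer flag to the tangent at the corresponding endpoint of the segment. This is a morphism to $\G$ fixing $A$. The images of the flags converge to the distinct flags $\xi_e$, so for large $j$ it is a realization.
\end{proof}

\section{Negative curvature: End of the proof}\label{sec:end}

By Propositions \ref{prop:generic} and \ref{prop:realize}, there are generic real-analytic metrics of negative curvature arbitrarily close to the hyperbolic one. An isomorphism of incidence graphs restricts on points to a line-preserving bijection with line-preserving inverse. Theorem \ref{thm:wild} therefore reduces to:

\begin{prop}\label{prop:iso}
Let $\G$ and $\G'$ be the incidence graphs of generic metrics on $M$ and $M'$. Then there are $2^{\mathfrak c}$ isomorphisms $\G\to\G'$ that are pairwise distinct on points.
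\end{prop}

We regard vertex sets as induced subgraphs. Call a vertex set $C$ \emph{strong} if $\delta(S/C)\geq0$ for every nonempty finite $S$ disjoint from $C$, and \emph{closed} if this inequality is always strict. Both properties pass to directed unions, because a failure is witnessed by finitely many flags. By (G1), the empty set is strong. For finite sets $S,S'$ disjoint from a strong set $C$, counting flags gives
\begin{align}
\delta(S\cup S'/C)&=\delta(S/C)+\delta\big((S'\setminus S)/(C\cup S)\big),\label{eq:add}\\
\delta(S\cup S'/C)+\delta(S\cap S'/C)&=\delta(S/C)+\delta(S'/C)-2\kappa,\label{eq:sub}
\end{align}
where $\kappa$ is the number of flags between $S\setminus S'$ and $S'\setminus S$.

A \emph{block} over a strong set $C$ is a minimal nonempty finite set $S$, disjoint from $C$, with $\delta(S/C)=0$. By \eqref{eq:sub}, distinct blocks are disjoint and no flag joins them. Let $C^+$ be the union of $C$ and all its blocks. A finite union of blocks has $\delta=0$ over $C$, so $C^+$ is strong by \eqref{eq:add}.

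The \emph{base} of a block is its finite set $A$ of neighbors in $C$. The block determines a balanced pattern over $A$ in which every vertex of $A$ has a flag, and in which $\delta(S'/A)>0$ for $\emptyset\neq S'\subsetneq S$. An isomorphism class over $A$ of patterns with these properties is a \emph{type} with base $A$.

Put $\cl(C)=C\cup C^+\cup C^{++}\cup\cdots$. This set is strong. It is also closed: a block over it would have its base at some finite stage, and would have been added at the next. By (G2), each type has only countably many blocks over a strong set. Hence $|\cl(C)|\leq|C|+\aleph_0$.

\begin{claim}\label{claim:count}
Let $C$ be strong, and consider a type with base $A\subseteq C$. Suppose that $C$ is empty, or that some $a\in A$ has only finitely many flags to $C$. Then there are exactly $\aleph_0$ blocks of this type over $C$.
\end{claim}

\begin{proof}
Glue $j$ copies of the pattern along $A$, and write $S=S_1\sqcup\dots\sqcup S_j$ for the new vertices. By (G3) there is a realization $\iota$. Let $R$ be the set of vertices of $S$ that $\iota$ maps into $C$. Since $\iota$ is injective on flags,
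\[
0\leq\delta\big(\iota(S\setminus R)/C\big)\leq\delta\big((S\setminus R)/(A\cup R)\big)=-\delta(R/A)\leq0,
\]
where the last two values of $\delta$ are computed in the pattern. So equality holds throughout. From $\delta(R/A)=0$ we see that $R$ is a union of some of the $S_i$. From the second inequality we see that $\iota$ is injective on $S\setminus R$, and that every flag counted by $\nu(\iota(S\setminus R)/C)$ comes from the pattern. Hence the $S_i$ outside $R$ map to distinct blocks of the given type.

If $C$ is empty, so is $R$. Otherwise, different $S_i\subseteq R$ use different flags from $a$ to $C$, so their number is bounded independently of $j$. Letting $j\to\infty$ gives infinitely many blocks.
\end{proof}

Call a pair of strong sets $D\subseteq C$ \emph{admissible} if $D^+\subseteq C$ and every vertex of $C\setminus D$ has only finitely many flags to $C$.

\begin{claim}\label{claim:extend}
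Let $(D,C)$ and $(D',C')$ be admissible pairs in $\G$ and $\G'$. Every isomorphism $C\to C'$ taking $D$ onto $D'$ extends to an isomorphism $\cl(C)\to\cl(C')$.
\end{claim}

\begin{proof}
A block over $C$ with base in $D$ would be a block over $D$, and so would lie in $C$. Thus types with base in $D$ have no blocks over $C$. Every other type with base in $C$ has $\aleph_0$ blocks, by Claim \ref{claim:count}. The same is true in $\G'$. Since distinct blocks are disjoint and not joined by flags, matching blocks type by type extends the isomorphism to $C^+\to(C')^+$. The pairs $(C,C^+)$ and $(C',(C')^+)$ are again admissible, so we can iterate.
\end{proof}

\begin{claim}\label{claim:all}
A closed set $C$ that contains a line $\ell$ and all points of $\ell$ contains every vertex.
\end{claim}

\begin{proof}
All weights are at most $4$, so any vertex with two flags to $C$ belongs to $C$. Let $p$ be a point. Consider the pattern over $\{p,\ell\}$ with a new line $\lambda$, new points $q,q'$, and the five flags $p\lambda$, $q\lambda$, $q'\lambda$, $q\ell$, $q'\ell$. It is balanced. By (G3), we can realize two copies of it glued along $\{p,\ell\}$. The image of each copy of $\lambda$ has two flags to points of $\ell$, so it belongs to $C$. Then $p$ has two flags to $C$, so $p\in C$. Thus $C$ contains all points, and hence all lines.
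\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:iso}]
By Claim \ref{claim:count}, the sets $\emptyset^+$ in $\G$ and $\G'$ are isomorphic. They contain lines, because a line joined by two flags to each of four points is a type with empty base. The pair $(\emptyset,\emptyset^+)$ is admissible, so Claim \ref{claim:extend} gives an isomorphism between the countable closed sets $\cl(\emptyset)$ of the two graphs. Fix a line $\ell$ in its domain, with image $\ell'$.

Suppose we have extended this map to an isomorphism $D\to D'$ of closed sets. Let $p\in\ell$ and $p'\in\ell'$ be any points outside $D$ and $D'$. Since $D$ is closed, $p$ has exactly one flag to $D$, namely a flag to $\ell$. So $\delta(\{p\}/D)=1$, and $D\cup\{p\}$ is strong by \eqref{eq:add}. As $D^+=D$, the pair $(D,D\cup\{p\})$ is admissible. The same holds for $p'$. By Claim \ref{claim:extend}, the isomorphism extends to
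\[
\cl(D\cup\{p\})\to\cl(D'\cup\{p'\}),\qquad p\mapsto p'.
\]
Fix one such extension for each possible input.

Well-order the points of $\ell$ and of $\ell'$ in order type $\mathfrak c$. We perform a transfinite recursion of length $\mathfrak c$, taking unions at limit stages. At stage $\beta$ the domain and range are closed and have cardinality at most $|\beta|+\aleph_0<\mathfrak c$, so both lines have infinitely many unused points. At each stage we extend twice. First we send the least unused point of $\ell$ to either the least or the second least unused point of $\ell'$. Then we match the least points of $\ell$ and $\ell'$ that are still unused.

The final domain and range are closed, and they contain all points of $\ell$ and of $\ell'$. By Claim \ref{claim:all}, we have an isomorphism $\G\to\G'$. There are $2^{\mathfrak c}$ sequences of choices. At the first stage where two of them differ, they send the same point of $\ell$ to different points of $\ell'$. This proves the proposition, and with it Theorem \ref{thm:wild}.
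\end{proof}

\end{document}
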